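\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fraks}{\mathfrak{s}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Exotic Dehn twists and families over the 2-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kang, Park, and Taniguchi that the boundary
Dehn twist has infinite order on every positive-definite filling with $b_1=0$ of a
Brieskorn homology sphere other than $S^3$. The proof computes the Dirac index of a
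family of closed definite 4-manifolds over $S^2$. It uses neither Floer theory nor
homotopy coherent group actions.
\end{abstract}

\maketitle

\section{Introduction}

A circle action on the boundary $Y$ of a smooth compact 4-manifold $X$ determines a
mapping class of $X$. Choose a collar $Y\times[0,1]\subset X$ with
$\partial X=Y\times\{1\}$, and a smooth function $\rho\colon[0,1]\to[0,1]$ equal to $0$
near $0$ and to $1$ near $1$. The \emph{boundary Dehn twist} $t_X$ is the identity
outside the collar, and on the collar it is
\[
t_X(y,s)=\bigl(e^{2\pi i\rho(s)}\cdot y,\,s\bigr).
\]

For $Y=S^3$, the twist has order at most two. It is nontrivial on the punctured
$\mathrm{K3}$ surface by work of Baraglia--Konno \cite{BK22} and Kronheimer--Mrowka
\cite{KM20}. Konno, Mallick, and Taniguchi \cite{KMT23} considered the Seifert action on
Brieskorn spheres, and used 2-parameter families to detect the twist on positive-definite
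fillings of $\Sigma(2,3,6n+7)$. Konno, Lin, Mukherjee, and Mu\~noz-Ech\'aniz
\cite{KLMM24a,KLMM24b} proved that it has infinite order on many indefinite symplectic
fillings and on rational balls bounded by certain Casson--Harer spheres. See
\cite{Kon26} for a survey.

This article concerns the following general result. Throughout, a Brieskorn homology
sphere $Y\neq S^3$ is a manifold $\Sigma(a_1,\dots,a_r)$, where $r\geq3$ and the
$a_i\geq 2$ are pairwise coprime. As in \cite{KPT24}, it carries the Seifert circle
action and is oriented as the boundary of its negative-definite resolution.

\begin{thm}[Kang--Park--Taniguchi {\cite[Theorem 1.1]{KPT24}}]\label{thm:main}
Suppose that a Brieskorn homology sphere $Y\neq S^3$ is the boundary of a smooth compact
4-manifold $X$ with $b_1(X)=0$ and positive-definite intersection form. Then
$t_X^k\neq 1$ in $\pi_0(\Diff^+(X,\partial X))$ for every integer $k\neq0$.
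\end{thm}

We allow $b_2(X)=0$, and $H_1(X;\Z)$ may have torsion. If $X$ is simply connected, then
$t_X$ is topologically isotopic to the identity rel.\ boundary by Orson--Powell
\cite{OP22}, so all of its nonzero powers are exotic.

The proof in \cite{KPT24} constructs a homotopy coherent $\Z_p$-action on $X$, a relative
Bauer--Furuta invariant over $B\Z_p$, and a family Fr\o yshov inequality. It concludes
with the calculation of equivariant Fr\o yshov invariants by Baraglia and Hekmati
\cite{BH22}, which relies on Heegaard Floer homology. Our purpose is to prove
Theorem~\ref{thm:main} without any of these. From gauge theory we need only Donaldson's
diagonalization theorem and the existence of the Bauer--Furuta map for a family of
closed 4-manifolds.

The argument has four steps.
\begin{itemize}
\item Glue $-X$ to the negative-definite plumbing $P$ bounded by $Y$. If $t_X^k$ is
trivial, then the circle action on $P$, run $k$ times, extends to a loop of
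diffeomorphisms of the closed negative-definite manifold $Z=P\cup -X$. This gives a
$Z$-bundle over $S^2$ (Section~\ref{sec:family}).
\item For such a bundle, a family Dirac index of rank zero has vanishing first Chern
class (Section~\ref{sec:BF}).
\item The lattice of $P$ is diagonal. Since the plumbing graph has at least three legs,
we find a special path between two spin$^c$ structures of index zero which passes
through one of negative index (Section~\ref{sec:lattice}).
\item The first Chern classes at the two ends of this path differ by $\pm k$ times a
positive integer. Hence $k=0$ (Section~\ref{sec:proof}).
\end{itemize}

Several of these ideas have precedents. Anvari and Hambleton \cite{AH16} capped off with
the equivariant plumbing and diagonalized its lattice in order to obstruct extensions of
$\Z_p$-actions, using instantons. Families over $S^2$ are used to study Dehn twists in
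\cite{BK22,KM20,KMT23}. The vanishing statement in the second step is due to Baraglia
\cite{Bar21}, who applied it to the cohomology rings of definite families in
\cite{Bar23}. Our paths are a form of the computation sequences of Laufer \cite{Lau72}
and N\'emethi \cite{Nem05}, which are also used in the $\Z_p$-equivariant lattice theory
of \cite{KPT25}. What we add is the index formula \eqref{eq:final}, together with the
lattice argument showing that its right-hand side is nonzero. We do not recover the
obstruction to homotopy coherent $\Z_p$-actions that is also obtained in \cite{KPT24}.

\section{Dehn twists and families over the 2-sphere}\label{sec:family}

We first recall the standard equivariant plumbing; see \cite{OW71} and
\cite[Chapter 2]{Orl72}. The manifold $Y=\Sigma(a_1,\dots,a_r)$ bounds a
negative-definite plumbing $P$ of disk bundles over spheres. Its graph is a star, with a
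central vertex $v_0$ and $r\geq 3$ linear legs. We use the same letter for a vertex, the
corresponding sphere, and its homology class. Adjacent spheres have intersection number
$1$, and $v\cdot v\leq-2$ for $v\neq v_0$. The Seifert action extends to a smooth circle
action on $P$ that preserves every sphere. It fixes $v_0$ pointwise and rotates the
normal disks of $v_0$ with weight $\pm1$.

Let $X$ be as in Theorem~\ref{thm:main}, and put $Z=P\cup_Y-X$. Since $Y$ is a homology
sphere, $b_1(Z)=0$ and $H_2(Z)=H_2(P)\oplus H_2(-X)$ is an orthogonal sum. In particular,
$Z$ is negative-definite.

\begin{lem}\label{lem:family}
Suppose that $t_X^k$ is smoothly isotopic to the identity rel.\ boundary. Then there is a
smooth oriented bundle $Z\to E\to S^2$ with the following properties.
\begin{itemize}
\item[(i)] For each vertex $v$, there is an oriented subbundle $S_v\subset E$ whose fiber
is the sphere $v$. Denote its Poincar\'e dual by $\hat v\in H^2(E;\Z)$.
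\item[(ii)] We have $S_{v_0}=S^2\times v_0$. For $C=S^2\times\{\mathrm{pt}\}\subset
S_{v_0}$, we have $\hat v_0[C]=\pm k$, and $\hat v[C]=0$ for $v\neq v_0$.
\end{itemize}
\end{lem}

\begin{proof}
For $\theta\in[0,1]$, let $g_\theta\in\Diff^+(Z)$ be the action of $e^{2\pi ik\theta}$ on
$P$, the map
\[
(y,s)\mapsto\bigl(e^{2\pi ik\theta\rho(s)}\cdot y,\,s\bigr)
\]
on the collar of $X$, and the identity elsewhere. Then $g_0$ is the identity, while $g_1$
is the identity on $P$ and $t_X^k$ on $X$. Follow this path by the given isotopy, which
by uniqueness of collars we may take to be stationary near $\partial X$. After
reparametrizing, we have a smooth loop in $\Diff^+(Z)$ which acts on $P$ through a loop
of degree $k$ in $S^1$. Define $E$ by gluing two copies of $D^2\times Z$ along this loop.

The loop preserves each oriented sphere $v$, which gives (i). It fixes $v_0$ pointwise,
so $S_{v_0}$ is a product. The normal bundle of $S_{v_0}$ along $C$ has clutching
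function of degree $\pm k$, so $\hat v_0[C]=\pm k$. Finally, if the point of $v_0$
defining $C$ is chosen off the other spheres, then $C$ is disjoint from $S_v$ for
$v\neq v_0$.
\end{proof}

\section{Bauer--Furuta map and the Dirac index}\label{sec:BF}

In this section, $Z$ is any closed oriented negative-definite smooth 4-manifold with
$b_1(Z)=0$, and $E\to S^2$ is a smooth oriented $Z$-bundle. A \emph{spin$^c$ structure on
the family} is a spin$^c$ structure on the vertical tangent bundle.

\begin{lem}\label{lem:spinc}
Every spin$^c$ structure on a fiber $Z$ extends to the family.
\end{lem}

\begin{proof}
By excision, $H^3(E,Z;\Z)\cong H^1(Z;\Z)=0$. Thus restriction to $Z$ is injective on
$H^3(E;\Z)$ and maps $H^2(E;\Z)$ onto $H^2(Z;\Z)$. The obstruction $W_3$ to a spin$^c$
structure on the family restricts to $W_3(Z)=0$, so it vanishes. Twisting by line bundles
on $E$ then realizes every spin$^c$ structure on $Z$.
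\end{proof}

Fix a spin$^c$ structure on the family, with first Chern class $c\in H^2(E;\Z)$. Let
$D\in K^0(S^2)$ be the index of the associated family of Dirac operators. The vertical
tangent bundle is stably isomorphic to $TE$, so the families index theorem \cite{AS71}
gives
\begin{equation}\label{eq:index}
\operatorname{rank}D=\frac{(c|_Z)^2+b_2(Z)}{8},\qquad
c_1(D)[S^2]=\frac1{48}\int_E\bigl(c^3-p_1(E)\,c\bigr).
\end{equation}

We use the families version of the Bauer--Furuta map \cite{BF04}. It is constructed in
\cite{Szy10,BK22}; the formulation below is the case $b^+=0$ of
\cite[Section 2]{Bar21}. A superscript $+$ denotes fiberwise one-point compactification.

\begin{thm}\label{thm:BF}
There are complex vector bundles $V,V'$ and a real vector bundle $U$ over $S^2$, with
$[V]-[V']=D$, and a fiber-preserving $S^1$-equivariant map
\[
f\colon(V\oplus U)^+\to(V'\oplus U)^+
\]
that preserves the section at infinity and restricts to the identity on $U^+$. Here $S^1$
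acts by scalars on $V$ and $V'$, and trivially on $U$.
\end{thm}

The next statement is a special case of \cite[Theorem 1.1]{Bar21}. We include Baraglia's
proof, which is brief in this case.

\begin{cor}\label{cor:vanishing}
If $(c|_Z)^2=-b_2(Z)$, then $\int_E(c^3-p_1(E)\,c)=0$.
\end{cor}

\begin{proof}
By \eqref{eq:index}, $V$ and $V'$ have the same rank $a$. Orient $U$, and let
$\tau,\tau'$ be the equivariant Thom classes of $V\oplus U$ and $V'\oplus U$. They have
the same degree, so $f^*\tau'=\beta\tau$ for some $\beta\in H^0_{S^1}(S^2;\Z)=\Z$.
Restricting to $U^+$, we see that the equivariant Euler class of $V'$ is $\beta$ times
that of $V$. That is,
\[
\lambda^a+c_1(V')\lambda^{a-1}=\beta\bigl(\lambda^a+c_1(V)\lambda^{a-1}\bigr)
\quad\text{in }H^*_{S^1}(S^2;\Z)=H^*(S^2;\Z)[\lambda].
\]
Hence $\beta=1$ and $c_1(V)=c_1(V')$. So $c_1(D)=0$, and we apply \eqref{eq:index}.
\end{proof}

\section{Computation sequences in a diagonal lattice}\label{sec:lattice}

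Let $L=H_2(P;\Z)$, with the positive-definite form $\ip xy=-x\cdot y$, and write
$|x|^2=\ip xx$. The vertices form a basis of $L$. Distinct vertices pair to $-1$ if they
are adjacent and to $0$ otherwise, and $|v|^2\geq2$ for $v\neq v_0$. We write $x\leq y$
if all coefficients of $y-x$ in this basis are nonnegative. Let $h(x)$ be the coefficient
of $v_0$ in $x$, and let $\ell(x)$ be the sum of all its coefficients.

Assume throughout this section that $L$ also has an orthonormal basis $e_1,\dots,e_n$.
Write $e_i=z-z'$, where $z,z'\geq0$ have disjoint supports. Then $\ip z{z'}\leq0$, so
$1\geq|z|^2+|z'|^2$, and one of $z,z'$ is zero. After changing signs, we may and do
assume that
\[
e_i\geq0\quad\text{for all }i.
\]
Define
\[
\chi(x)=\frac12\sum_{i=1}^n\ip x{e_i}\bigl(\ip x{e_i}-1\bigr)\in\Z_{\geq0}.
\]
Then $\chi(x)=0$ exactly when $x$ is a (possibly empty) sum of distinct $e_i$. In
particular,
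\begin{equation}\label{eq:effective}
\chi(x)=0\quad\Longrightarrow\quad x\geq0.
\end{equation}
We also have
\begin{equation}\label{eq:quadratic}
\chi(x+y)=\chi(x)+\chi(y)+\ip xy.
\end{equation}

The first lemma is the only place where we use that there are at least three legs.

\begin{lem}\label{lem:endpoint}
There is an index $i$ such that $\chi(e_i-v)>0$ for every vertex $v$.
\end{lem}

\begin{proof}
Suppose not. Then for each $i$ there are a vertex $v^i$ and a set
$B_i\subset\{1,\dots,n\}$ with
\[
v^i=e_i-\sum_{j\in B_i}e_j.
\]
We have $i\notin B_i$, since otherwise $v^i\leq0$. So $e_i$ is the only orthonormal basis
vector with positive coefficient in $v^i$, and the $v^i$ are distinct. There are $n$
vertices, so every vertex is some $v^i$. It follows that $\chi(-v)=1$ for every vertex
$v$.

If $j\in B_i$, then $\ell(e_j)<\ell(e_i)$. Choosing $i$ to minimize $\ell(e_i)$, we get
$B_i=\emptyset$. Thus some vertex has norm one, and this vertex must be $v_0$.

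Let $u_1,u_2,u_3$ be three neighbors of $v_0$, and put $z=2v_0+u_1+u_2+u_3$. Applying
\eqref{eq:quadratic} to the five vertex summands of $-z$ gives
\[
\chi(-z)=5+|v_0|^2+2\sum_{j=1}^3\ip{v_0}{u_j}=5+1-6=0.
\]
By \eqref{eq:effective}, $-z\geq0$, which is absurd.
\end{proof}

A \emph{computation sequence} is a sequence $0=x_0,x_1,\dots,x_T$ in $L$ such that each
difference $x_{t+1}-x_t$ is a vertex, and $\chi(x_{t+1})=\chi(x_t)$ whenever that vertex
is not $v_0$.

\begin{lem}\label{lem:sequence}
Every $y\in L$ with $\chi(y)=0$ is the last term of a computation sequence.
\end{lem}

\begin{proof}
For a vertex $v$, put $d_v(x)=\chi(x+v)-\chi(x)$. By \eqref{eq:quadratic}, adding $v$ to
$x$ raises $d_v$ by $|v|^2$, lowers $d_u$ by one for each neighbor $u$ of $v$, and leaves
the other $d_u$ unchanged. Call $x$ \emph{stable} if $x\leq y$ and
\[
d_v(x)\geq1\quad\text{for every vertex }v\neq v_0\text{ with }x+v\leq y.
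\]
The element $0$ is stable. Indeed, $0\leq y$ by \eqref{eq:effective}. If $v\neq v_0$ had
$\chi(v)=0$, then it would be a sum of $|v|^2\geq2$ of the $e_i$, contradicting
$\ell(v)=1$.

Suppose that $x$ is stable and $h(x)<h(y)$. Add $v_0$ to $x$, and then treat the legs one
at a time. On a leg with vertices $u_1,u_2,\dots$, numbered from the center, add
$u_1,u_2,\dots$ in order for as long as doing so keeps the sum $\leq y$ and leaves $\chi$
unchanged. We claim that the result $x'$ is stable. Let $v\neq v_0$ satisfy
$x'+v\leq y$. Then also $x+v\leq y$, so $d_v(x)\geq1$. There are three cases.
\begin{itemize}
\item The vertex $v$ was added. Then $d_v=0$ just before it was added, and at most one of
its neighbors was added later. So $d_v(x')\geq|v|^2-1\geq1$.
\item The vertex $v$ is the first on its leg that was not added. Exactly one of its
neighbors was added, so $d_v(x')=d_v(x)-1\geq0$. This number is nonzero, or else $v$
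would have been added.
\item The vertex $v$ lies further out on its leg. Then $d_v(x')=d_v(x)\geq1$.
\end{itemize}
This proves the claim. Repeating the procedure, we obtain a computation sequence ending
at a stable $x$ with $h(x)=h(y)$.

It remains to show that $x=y$. Write $y-x=\sum z_vv$, so that $z_v\geq0$ and $z_{v_0}=0$.
If $z_v>0$, then $d_v(x)\geq1$ and $|v|^2\geq2$. Expanding by \eqref{eq:quadratic},
\begin{align*}
0\geq\chi(y)-\chi(x)
&=\sum_vz_v\,d_v(x)+\sum_v\binom{z_v}2|v|^2-\sum_{\text{edges }uv}z_uz_v\\
&\geq\sum_vz_v^2-\sum_{\text{edges }uv}z_uz_v.
\end{align*}
A leg with coefficients $z_1,\dots,z_q$ contributes
$\frac12\bigl(z_1^2+\sum_{j<q}(z_j-z_{j+1})^2+z_q^2\bigr)$ to the last expression.
Therefore all $z_v$ vanish.
\end{proof}

Applying Lemma~\ref{lem:sequence} to the vector $e_i$ of Lemma~\ref{lem:endpoint} gives
the statement we need.

\begin{prop}\label{prop:lattice}
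There is a computation sequence $x_0,\dots,x_T$ with $\chi(x_T)=0$ and
$\chi(x_{T-1})>0$.\qed
\end{prop}

\section{Proof of the main theorem}\label{sec:proof}

Let $X$ be as in Theorem~\ref{thm:main}. Suppose that $t_X^k$ is smoothly isotopic to the
identity rel.\ boundary, and let $Z\to E\to S^2$ be the bundle of Lemma~\ref{lem:family}.
We must show that $k=0$.

Donaldson's theorem \cite{Don87} states that a definite intersection form of a closed
oriented smooth 4-manifold, with arbitrary fundamental group, is diagonalizable over
$\Z$. So $H_2(Z;\Z)/\mathrm{torsion}$ has a basis $e_1,\dots,e_N$ which is orthonormal
for $\ip xy=-x\cdot y$. A vector of norm one lies in $L$ or in its orthogonal complement,
because $L$ is an orthogonal summand. Hence we may assume that $e_1,\dots,e_n$ is a basis
of $L$, with signs chosen as in Section~\ref{sec:lattice}.

The vector $w=e_1+\dots+e_N$ is characteristic. By Lemma~\ref{lem:spinc}, there is a
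spin$^c$ structure $\fraks$ on the family such that $c_1(\fraks)|_Z$ is Poincar\'e dual
to $-w$ modulo torsion. Extend $v\mapsto\hat v$ to a homomorphism $L\to H^2(E;\Z)$,
$x\mapsto\hat x$. Twisting $\fraks$ by $\hat x$ gives a spin$^c$ structure on the family
with first Chern class
\[
c(x)=c_1(\fraks)+2\hat x.
\]
Set
\[
F(x)=\int_E\bigl(c(x)^3-p_1(E)\,c(x)\bigr).
\]
Modulo torsion, $c(x)|_Z$ is dual to $2x-w$, so $(c(x)|_Z)^2=-b_2(Z)-8\chi(x)$. By
Corollary~\ref{cor:vanishing},
\begin{equation}\label{eq:vanishing}
\chi(x)=0\quad\Longrightarrow\quad F(x)=0.
\end{equation}

We now compute how $F$ changes along a computation sequence. Put $m=\hat v_0[C]=\pm k$.

\begin{lem}\label{lem:step}
Let $x\in L$.
\begin{itemize}
\item[(i)] If $v$ is a vertex with $\chi(x+v)=\chi(x)$, then $F(x+v)=F(x)$.
\item[(ii)] There is an integer $b$, independent of $x$, such that
\[
F(x+v_0)-F(x)=-24\bigl(2m\,h(x)+b\bigr)\bigl(\chi(x+v_0)-\chi(x)\bigr).
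\]
\end{itemize}
\end{lem}

\begin{proof}
For a vertex $v$, put $\alpha=c(x)+\hat v$, so that $c(x)=\alpha-\hat v$ and
$c(x+v)=\alpha+\hat v$. Since $\hat v$ is dual to $S_v$,
\[
F(x+v)-F(x)=\int_E\bigl(6\alpha^2+2\hat v^2-2p_1(E)\bigr)\hat v
=6\int_{S_v}\alpha^2-2\int_{S_v}\bigl(p_1(E)-\hat v^2\bigr).
\]
The normal bundle of $S_v$ has Euler class $\hat v|_{S_v}$, so the last integral is
$\int_{S_v}p_1(S_v)=3\sigma(S_v)$. This vanishes because $S_v$ is an $S^2$-bundle over
$S^2$. Thus
\[
F(x+v)-F(x)=6\int_{S_v}\alpha^2.
\]
The value of $\alpha$ on the fiber $v$ of $S_v$ is
\[
\alpha[v]=-\ip{2x-w+v}{v}=-2\bigl(\chi(x+v)-\chi(x)\bigr).
\]
In case (i) this is zero. Then $\alpha|_{S_v}$ is pulled back from the base $S^2$, and
its square vanishes.

For (ii), take $v=v_0$. Since $S_{v_0}=S^2\times v_0$, we have
$\int_{S_{v_0}}\alpha^2=2\,\alpha[v_0]\,\alpha[C]$. By Lemma~\ref{lem:family}(ii),
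$\alpha[C]=2m\,h(x)+b$, where $b=(c_1(\fraks)+\hat v_0)[C]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the sequence $x_0,\dots,x_T$ of Proposition~\ref{prop:lattice}, and let $M=h(x_T)$.
Along it, $h$ increases by one each time $v_0$ is added, while $h$ and $\chi$ are
unchanged at all other steps. So for $0\leq j\leq M$, the terms with $h=j$ have a common
value $\chi_j\geq0$ of $\chi$. We have $\chi_0=\chi_M=0$, and at least one $\chi_j$ is
positive. By Lemma~\ref{lem:step} and summation by parts,
\begin{equation}\label{eq:final}
F(x_T)-F(x_0)=-24\sum_{j=0}^{M-1}(2mj+b)(\chi_{j+1}-\chi_j)
=48\,m\sum_{j=1}^{M-1}\chi_j.
\end{equation}
The left-hand side is zero by \eqref{eq:vanishing}, and the sum on the right is positive.
Hence $m=0$, that is, $k=0$.
\end{proof}

\begin{rem}
For $\Sigma(2,3,7)$, the vertices are
\[
v_0=e_1,\qquad u=e_2-e_1,\qquad u'=e_3-e_2-e_1,\qquad u''=e_4-2e_3-e_2-e_1.
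\]
The vector $e_4$ satisfies Lemma~\ref{lem:endpoint}. We reach it by adding
$v_0,u,v_0,u',v_0,u,v_0,v_0,u,u',u'',v_0$ in this order, and
$(\chi_0,\dots,\chi_6)=(0,0,0,0,0,1,0)$. So the first Chern numbers of the two Dirac
indices differ by exactly $\pm k$.
\end{rem}

\begin{thebibliography}{KLMM24b}

\bibitem[AH16]{AH16}
N.~Anvari and I.~Hambleton, \emph{Cyclic group actions on contractible 4-manifolds},
Geom. Topol. \textbf{20} (2016), 1127--1155.

\bibitem[AS71]{AS71}
M.~F. Atiyah and I.~M. Singer, \emph{The index of elliptic operators. IV},
Ann. of Math. \textbf{93} (1971), 119--138.

\bibitem[Bar21]{Bar21}
D.~Baraglia, \emph{Constraints on families of smooth 4-manifolds from Bauer--Furuta
invariants}, Algebr. Geom. Topol. \textbf{21} (2021), 317--349; arXiv:1907.03949.

\bibitem[Bar23]{Bar23}
D.~Baraglia, \emph{Tautological classes of definite 4-manifolds},
Geom. Topol. \textbf{27} (2023), 641--698; arXiv:2008.04519.

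\bibitem[BF04]{BF04}
S.~Bauer and M.~Furuta, \emph{A stable cohomotopy refinement of Seiberg--Witten
invariants. I}, Invent. Math. \textbf{155} (2004), 1--19.

\bibitem[BH22]{BH22}
D.~Baraglia and P.~Hekmati, \emph{Brieskorn spheres, cyclic group actions and the Milnor
conjecture}, arXiv:2208.05143.

\bibitem[BK22]{BK22}
D.~Baraglia and H.~Konno, \emph{On the Bauer--Furuta and Seiberg--Witten invariants of
families of 4-manifolds}, J. Topol. \textbf{15} (2022), 505--586.

\bibitem[Don87]{Don87}
S.~K. Donaldson, \emph{The orientation of Yang--Mills moduli spaces and 4-manifold
topology}, J. Differential Geom. \textbf{26} (1987), 397--428.

\bibitem[KLMM24a]{KLMM24a}
H.~Konno, J.~Lin, A.~Mukherjee, and J.~Mu\~noz-Ech\'aniz, \emph{On four-dimensional Dehn
twists and Milnor fibrations}, arXiv:2409.11961.

\bibitem[KLMM24b]{KLMM24b}
H.~Konno, J.~Lin, A.~Mukherjee, and J.~Mu\~noz-Ech\'aniz, \emph{The monodromy
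diffeomorphism of weighted singularities and Seiberg--Witten theory}, arXiv:2411.12202.

\bibitem[KM20]{KM20}
P.~B. Kronheimer and T.~S. Mrowka, \emph{The Dehn twist on a sum of two K3 surfaces},
Math. Res. Lett. \textbf{27} (2020), 1767--1783.

\bibitem[KMT23]{KMT23}
H.~Konno, A.~Mallick, and M.~Taniguchi, \emph{Exotic Dehn twists on 4-manifolds},
arXiv:2306.08607.

\bibitem[Kon26]{Kon26}
H.~Konno, \emph{Diffeomorphism groups and gauge theory for families}, arXiv:2604.15087.

\bibitem[KPT24]{KPT24}
S.~Kang, J.~Park, and M.~Taniguchi, \emph{Exotic Dehn twists and homotopy coherent group
actions}, arXiv:2409.11806.

\bibitem[KPT25]{KPT25}
S.~Kang, J.~Park, and M.~Taniguchi, preprint (2025), arXiv:2510.12394.

\bibitem[Lau72]{Lau72}
H.~B. Laufer, \emph{On rational singularities}, Amer. J. Math. \textbf{94} (1972),
597--608.

\bibitem[N\'em05]{Nem05}
A.~N\'emethi, \emph{On the Ozsv\'ath--Szab\'o invariant of negative definite plumbed
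3-manifolds}, Geom. Topol. \textbf{9} (2005), 991--1042.

\bibitem[OP22]{OP22}
P.~Orson and M.~Powell, \emph{Mapping class groups of simply connected 4-manifolds with
boundary}, arXiv:2207.05986.

\bibitem[Orl72]{Orl72}
P.~Orlik, \emph{Seifert manifolds}, Lecture Notes in Math. \textbf{291}, Springer, 1972.

\bibitem[OW71]{OW71}
P.~Orlik and P.~Wagreich, \emph{Isolated singularities of algebraic surfaces with
$\mathbb{C}^*$ action}, Ann. of Math. \textbf{93} (1971), 205--228.

\bibitem[Szy10]{Szy10}
M.~Szymik, \emph{Characteristic cohomotopy classes for families of 4-manifolds},
Forum Math. \textbf{22} (2010), 509--523.

\end{thebibliography}

\end{document}
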